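\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{convention}{Convention}
\numberwithin{equation}{section}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\tC}{\widetilde{\mathscr{C}}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Qt}{\mathscr{Q}}
\newcommand{\Si}{\mathscr{S}_i}
\newcommand{\tS}{\widetilde{\mathscr{S}}_i}
\newcommand{\V}{\mathbb{V}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\dM}{\mathsf{M}}
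\newcommand{\dC}{\mathsf{C}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\isoto}{\xrightarrow{\ \sim\ }}
\newcommand{\epito}{\twoheadrightarrow}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\tF}{\widetilde{F}}
\DeclareMathOperator{\HOM}{HOM}
\DeclareMathOperator{\END}{END}
\DeclareMathOperator{\EXT}{EXT}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\wt}{wt}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Sym}{\mathrm{Sym}}

\title{Polynomial factorizations and reflection functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Kashiwara, Kim, Oh and Park that the
braid symmetry and the Saito reflection are categorified by a monoidal
equivalence between localized module categories of quiver Hecke algebras. The
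projective modules on both sides are described by factorizations of one central
polynomial, and the equivalence exchanges the two factors. The argument gives
the equivalence before localization, for every symmetrizable type and every
base field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\emph{Reflection functors} lift Lusztig's braid symmetries to modules over a
quiver Hecke algebra $R$. Fix a vertex $i$ of the Dynkin diagram, and let $\A$
(resp.\ $\A^*$) be the monoidal category of finitely generated graded
$R$-modules in which no word begins (resp.\ ends) with $i$. These categories
categorify two subalgebras of $U_q^-(\mathfrak g)$, and the braid symmetry $T_i$
maps the first onto the second. In finite type, their finite-dimensional
objects form the categories $\Cc_{s_iw_0}$ and $\Cc^*_{s_iw_0}$, whose
localizations were introduced in \cite{KKOP21,KKOP22}.

Kato \cite{Kato14,Kato20} and McNamara \cite{Mc17} treated reflection functors
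in symmetric types by geometry. For an arbitrary finite type, Kashiwara, Kim, Oh
and Park \cite[Section 10]{KKOP24} constructed a monoidal equivalence
$\tC_{s_iw_0}\to\tC^*_{s_iw_0}$ of the localizations. Their proof develops
affinizations and R-matrices for pro-objects and then applies a Schur--Weyl
duality. Two later papers obtain an equivalence without localization in all
symmetrizable types. The same authors \cite{KKOP25} enlarge the Dynkin diagram,
localize, apply Schur--Weyl duality and restrict. Murata \cite{Mu25} constructs
actions of a categorified parabolic quantum group on $\A$ and $\A^*$. In each of
the three algebraic proofs, a large part of the work is to establish the
defining relations of $R$, or of a $2$-category, for a new family of objects.

The proof given here needs no such verification. We prove the following.
\begin{enumerate}[(i)]
\item In every symmetrizable type and over every field, there is an equivalence
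of graded monoidal categories $\Si\colon\A\isoto\A^*$ (Theorem~\ref{thm:main}).
It induces $T_i$ on characters and the Saito reflection on simple modules, and
it sends determinantial modules to determinantial modules
(Propositions~\ref{prop:T} and~\ref{prop:saito}).
\item In finite type, $\Si$ extends to a monoidal equivalence
$\tC_{s_iw_0}\isoto\tC^*_{s_iw_0}$, which takes the values prescribed in
\cite{KKOP24} on the generators and on their affinizations
(Theorem~\ref{thm:loc}).
\end{enumerate}
Statement (ii) is the main theorem of \cite{KKOP24}; Remark~\ref{rem:compare}
checks that the two functors agree up to normalization. The existence of an
equivalence as in (i) is known from \cite{KKOP25,Mu25}. What is new is the
proof, which has three parts.

\medskip\noindent
{\bf Factorizations.}
Given $M\in\A$, keep only the words in which all the letters $i$ stand at the
end. The other letters define a central polynomial
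$p(y)=\prod_r Q_{i,\nu_r}(y,x_r)$, and the letters $i$ define a polynomial
$f(y)=\prod_r(y-x_r)$ which divides $p$. This gives a functor $\V$ from $\A$ to
the category $\B$ of modules equipped with a factorization $p=fg$. The mirror
construction gives $\V^*\colon\A^*\to\B$, where the letters $i$ now record $g$.

\medskip\noindent
{\bf Projective objects.}
Frobenius reciprocity shows that $\V$ and $\V^*$ are fully faithful on
projective objects. Adding a letter $i$ in $\A$ and deleting a letter $i$ in
$\A^*$ have the same effect in $\B$: one root moves from $g$ to $f$. From this
we deduce that the projective objects of $\A$ and of $\A^*$ have the same image
in $\B$, so that $\A\simeq\A^*$.

\medskip\noindent
{\bf Monoidal structure.}
Factorizations can be multiplied. Hence the monoidal constraint exists in $\B$
and is associative there. An induction lifts it to $\A^*$.

\medskip
Several ideas are borrowed. The functor $\V$ is modelled on Soergel's functor
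\cite{So90} and on Webster's double centralizer theorem for tensor product
algebras \cite{We17}; for deformed versions of these algebras, see
\cite{KS16,KLSY18}. Exchanging $f$ and $g$ is the algebraic form of the duality
of Grassmannians behind Kato's construction. Proposition~\ref{prop:F} and
Corollary~\ref{cor:proj} follow Kang and Kashiwara \cite{KK12} and, in the
present setting, Vera \cite{Ve20}. Formula \eqref{eq:biadj} is a form of
Kashiwara's biadjointness \cite{Kas12}. The modules $\hK_j$ are those of
\cite{KKOP24}. Matching two families of functors on $\A$ and $\A^*$, and proving
monoidality by induction, is also the plan of \cite{Mu25}, which goes on to
prove braid relations that we do not discuss. No result of the papers in this
paragraph is assumed: Theorem~\ref{thm:main} rests only on the basic facts in
Section~\ref{sec:prel}.

Section~\ref{sec:proj} treats the projective objects of $\A$, and
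Section~\ref{sec:fact} treats factorizations. The equivalence is constructed in
Section~\ref{sec:refl} and localized in Section~\ref{sec:loc}.
Section~\ref{sec:ex} contains an example.

\begin{convention}\hfill
\begin{enumerate}[(i)]
\item The base field $\bk$ is arbitrary. We fix $i\in I$. The letter $j$ denotes
an element of $I\setminus\{i\}$, and $k$ denotes any element of $I$.
\item Modules are graded, and $R$-modules introduced without comment are
finitely generated. We set $(qM)_n=M_{n-1}$, $q_k=q^{(\al_k,\al_k)/2}$ and
$\sd=(\al_i,\al_i)/2$.
\item $\HOM$ and $\EXT$ include all degrees. A morphism may be homogeneous of any
degree; we state the degree when it matters.
\end{enumerate}
\end{convention}

\section{Preliminaries}\label{sec:prel}

The facts recalled without reference in this section can be found in
\cite{KL09,KL11,Ro08}.

\subsection{Quiver Hecke algebras}
Fix a symmetrizable Cartan datum with simple roots $\al_k$ and simple coroots
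$h_k$ $(k\in I)$. Choose polynomials $Q_{k,k'}(y,z)=Q_{k',k}(z,y)$ over $\bk$,
with $Q_{k,k}=0$. For $k\ne k'$, we require $Q_{k,k'}$ to be homogeneous of
degree $-2(\al_k,\al_{k'})$, where $\deg y=(\al_k,\al_k)$ and
$\deg z=(\al_{k'},\al_{k'})$, and to contain $y^{-\ang{h_k,\al_{k'}}}$ with a
non-zero coefficient. Thus $Q_{k,k'}$ is monic in either variable, up to a
non-zero scalar.

Let $\beta$ be a sum of $n$ simple roots, and let $I^\beta$ be the set of words
$\nu\in I^n$ with $\sum_r\al_{\nu_r}=\beta$. The algebra $R(\beta)$ is generated
by orthogonal idempotents $e(\nu)$ $(\nu\in I^\beta)$ with sum $1$, by elements
$x_1,\dots,x_n$ commuting with each other and with the $e(\nu)$, and by
$\tau_1,\dots,\tau_{n-1}$, subject to
\begin{gather*}
\tau_re(\nu)=e(s_r\nu)\tau_r,\qquad \tau_r\tau_l=\tau_l\tau_r\quad(|r-l|>1),\\
\tau_r^2e(\nu)=Q_{\nu_r,\nu_{r+1}}(x_r,x_{r+1})e(\nu),\\
(\tau_rx_l-x_{s_r(l)}\tau_r)e(\nu)
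=(\delta_{l,r+1}-\delta_{l,r})\delta_{\nu_r,\nu_{r+1}}e(\nu),\\
(\tau_{r+1}\tau_r\tau_{r+1}-\tau_r\tau_{r+1}\tau_r)e(\nu)
=\delta_{\nu_r,\nu_{r+2}}
\frac{Q_{\nu_r,\nu_{r+1}}(x_r,x_{r+1})-Q_{\nu_r,\nu_{r+1}}(x_{r+2},x_{r+1})}
{x_r-x_{r+2}}e(\nu).
\end{gather*}
The grading is given by $\deg x_re(\nu)=(\al_{\nu_r},\al_{\nu_r})$ and
$\deg\tau_re(\nu)=-(\al_{\nu_r},\al_{\nu_{r+1}})$. With one reduced expression
chosen for each $w\in\mathfrak S_n$, the elements $\tau_we(\nu)$ form a basis
over $\bk[x_1,\dots,x_n]$. The algebra is noetherian, and the
$\mathfrak S_n$-invariants of $\bigoplus_\nu\bk[x_1,\dots,x_n]e(\nu)$ are
central. An $R(\beta)$-module $M$ has weight $\wt M=-\beta$ and height $n$. We
write $R_k=R(\al_k)$, $R_i=\bk[t]$, $R_j=\bk[z]$ and $L(k)=R_k/x_1R_k$.

The intertwiner $\phi_r$ is given by $\phi_re(\nu)=\tau_re(\nu)$ if
$\nu_r\ne\nu_{r+1}$, and by $\phi_re(\nu)=(\tau_r(x_r-x_{r+1})+1)e(\nu)$
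otherwise. A direct calculation gives
\[
\phi_rx_l=x_{s_r(l)}\phi_r,\qquad
\phi_r^2e(\nu)=\bigl(Q_{\nu_r,\nu_{r+1}}(x_r,x_{r+1})
+\delta_{\nu_r,\nu_{r+1}}\bigr)e(\nu).
\]

\subsection{Convolution and restriction}
Let $e(\beta,\gamma)$ be the sum of the $e(\nu)$ over
$\nu\in I^\beta\times I^\gamma$. For an $R(\beta)$-module $M$ and an
$R(\gamma)$-module $N$, the convolution product
\[
M\circ N=R(\beta+\gamma)e(\beta,\gamma)\otimes_{R(\beta)\otimes R(\gamma)}(M\otimes N)
\]
is exact in both variables. It is generated by the elements $u\boxtimes v$
$(u\in M,\ v\in N)$, and its unit is $\one=R(0)$. Set
$E_kM=e(\al_k,\beta-\al_k)M$ and $E_k^*M=e(\beta-\al_k,\al_k)M$. These are
modules over $R(\beta-\al_k)\otimes R_k$; in particular $t$ acts on $E_iM$ by
$x_1$. The Mackey filtration gives an exact sequence, compatible with $t$,
\begin{equation}\label{eq:mackey}
0\to E_iM\circ N\to E_i(M\circ N)\xrightarrow{\ \pi\ }M\circ E_iN\to0 .
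\end{equation}
Here $\pi(\tau_1\cdots\tau_m(u\boxtimes v))=u\boxtimes v$ for $v\in E_iN$, where
$m$ is the height of $M$.

By \cite[Theorem 2.2]{LV11}, $M\circ N$ is naturally isomorphic to the module
coinduced from $N\otimes M$. (The finitely generated case follows from the
finite-dimensional case, since each graded piece of either side can be computed
from finite-dimensional quotients of $M$ and $N$.) Restriction and coinduction
are exact, so
\begin{equation}\label{eq:frob}
\EXT^n(X,M\circ N)\simeq
\EXT^n_{R(\gamma)\otimes R(\beta)}\bigl(e(\gamma,\beta)X,N\otimes M\bigr).
\end{equation}
We shall combine this with an elementary lemma.

\begin{lem}\label{lem:poly}
Let $B$ be a noetherian graded algebra, $N$ a $B$-module, and $Y$ a
$B[t]$-module which is finitely generated over $B$. Then
$\EXT^n_{B[t]}(Y,N[t])\simeq\EXT^{n-1}_B(Y,N)$, where $\EXT^{-1}=0$.
\end{lem}

\begin{proof}
Let $t_Y$ be the action of $t$ on $Y$. Apply $\EXT_{B[t]}(-,N[t])$ to the exact
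sequence $0\to Y[t]\xrightarrow{t-t_Y}Y[t]\to Y\to0$. The operator $t-t_Y$ on
$\EXT^n_B(Y,N)[t]$ is injective, and its cokernel is $\EXT^n_B(Y,N)$.
\end{proof}

Let $\psi$ be the involution of $R(\beta)$ which reverses words and sends $x_r$
to $x_{n+1-r}$ and $\tau_r$ to $-\tau_{n-r}$. The twist $\psi_*$ reverses
convolution products and exchanges $E_k$ with $E_k^*$. The \emph{mirror image} of
a notion or statement is the one obtained by applying $\psi_*$.

\subsection{The nil Hecke algebra}\label{ss:nil}
Let $\Sym_n\subset\Pol_n=\bk[x_1,\dots,x_n]$ be the ring of symmetric
polynomials, and set $\chi(y)=\prod_r(y-x_r)$. Then
$R(n\al_i)\simeq\END_{\Sym_n}(\Pol_n)$, with the $\tau_r$ acting by divided
differences. Both the monomials dividing $x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$ and
the images of this monomial under the $\tau_w$ form bases of $\Pol_n$ over
$\Sym_n$. Let $w_n$ be the longest permutation. Every $R(n\al_i)$-module $Y$ is
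$\Pol_n\otimes_{\Sym_n}Y_0$ with $Y_0=\tau_{w_n}Y$, and $\tau_{w_n}$ induces an
isomorphism
\[
\overline Y:=Y\big/\textstyle\sum_r\tau_rY\isoto Y_0 .
\]
Hence $Y\mapsto\overline Y$ is an equivalence onto the category of
$\Sym_n$-modules. For $n\ge1$ we have an isomorphism of $\Sym_n[t]$-modules
\begin{equation}\label{eq:kappa}
\overline Y[t]/\chi(t)\isoto Y\big/\textstyle\sum_{r\ge2}\tau_rY,\qquad
t^l\,\overline u\longmapsto x_1^l\tau_1\cdots\tau_{n-1}u .
\end{equation}
Indeed, let $w'$ be the longest permutation of $\{2,\dots,n\}$. Then $\tau_{w'}$
identifies the right side with $\Sym_n[x_1]\otimes_{\Sym_n}Y_0$, while
$\tau_{w'}\tau_1\cdots\tau_{n-1}=\tau_{w_n}$ and
$\Sym_n[x_1]\simeq\Sym_n[t]/\chi(t)$.

\section{Projective objects}\label{sec:proj}

Let $\A$ (resp.\ $\A^*$) be the category of finitely generated $R$-modules $M$
with $E_iM=0$ (resp.\ $E_i^*M=0$). Both are closed under subquotients, extensions
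and convolution. In weight $-\beta$, the objects of $\A$ are the modules over
\[
A(\beta)=R(\beta)/R(\beta)e(\al_i,\beta-\al_i)R(\beta).
\]
Set $P(\nu)=A(\beta)e(\nu)$. The projective objects of $\A$ are the direct
summands of finite sums of shifts of the $P(\nu)$. The groups $\EXT^n$ are always
taken over $R$.

\subsection{Induction functors}
For $M\in\A$, let $F_kM$ be the largest quotient of $M\circ R_k$ lying in $\A$.
Thus $F_jM=M\circ R_j$, the element $t$ acts on $F_iM$, and
$P(\nu)=F_{\nu_n}\cdots F_{\nu_1}\one$. The identity of $M\circ N\circ R_k$
induces an epimorphism
\[
\pi_k\colon F_k(M\circ N)\epito M\circ F_kN\qquad(M,N\in\A).
\]
We denote by $F_k^*$ the mirror image of $F_k$, an endofunctor of $\A^*$.

\begin{lem}\label{lem:ext}
Let $X\in\A$. Then $E_i^*X\in\A$, and for every $R$-module $N$ we have
\[
\EXT^n(X,N\circ R_i)=0,\qquad
\EXT^n(X,R_i\circ N)\simeq\EXT^{n-1}(E_i^*X,N).
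\]
\end{lem}

\begin{proof}
If $\nu_r=i$, then $\phi_1\cdots\phi_{r-1}e(\nu)X\subset E_iX=0$. Multiplying by
$\phi_{r-1}\cdots\phi_1$ gives
\begin{equation}\label{eq:integral}
\prod_{l<r,\ \nu_l\ne i}Q_{i,\nu_l}(x_r,x_l)\;e(\nu)X=0 .
\end{equation}
This equation is monic in $x_r$ up to a scalar. Taking for $r$ the last position,
we see that $E_i^*X$ is finitely generated without the last variable, so it
belongs to $\A$. The two formulas now follow from \eqref{eq:frob}, the first
because $E_iX=0$ and the second by Lemma~\ref{lem:poly}.
\end{proof}

\begin{prop}\label{prop:F}
For $M\in\A$ there is a natural exact sequence
\begin{equation}\label{eq:F}
0\to R_i\circ M\xrightarrow{\ \rr_M\ }M\circ R_i\to F_iM\to0,
\qquad\deg\rr_M=(\al_i,\wt M).
\end{equation}
The functor $F_i$ is exact, and the kernel of
$\pi_i\colon F_i(M\circ N)\to M\circ F_iN$ is isomorphic to $F_iM\circ N$.
\end{prop}

\begin{proof}
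By \eqref{eq:mackey}, both $E_i(R_i\circ M)$ and $E_i(M\circ R_i)$ are isomorphic
to $R_i\otimes M$. Hence
$t^l\boxtimes u\mapsto\tau_1\cdots\tau_m(u\boxtimes t^l)$ defines a morphism
$\rr_M$ such that $E_i\rr_M$ is bijective. The kernel of $\rr_M$ therefore lies
in $\A$, and it vanishes by the case $n=0$ of Lemma~\ref{lem:ext}. The image is
the submodule generated by $E_i(M\circ R_i)$, so the cokernel is $F_iM$. The
snake lemma shows that $F_i$ is exact. The last assertion follows by taking
cokernels in $\rr_{M\circ N}=(M\circ\rr_N)(\rr_M\circ N)$.
\end{proof}

\begin{cor}\label{cor:proj}
The functor $E_i^*$ preserves the projective objects of $\A$. So does $K\circ-$,
if $K\in\A$ is projective and $F_iK=0$.
\end{cor}

\begin{proof}
The functor $F_i=A(\beta+\al_i)e(\beta,\al_i)\otimes_{A(\beta)}-$ is exact.
Applying the anti-involution which fixes the generators, we see that
$E_i^*A(\beta+\al_i)$ is flat over $A(\beta)$. It is finitely generated by
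Lemma~\ref{lem:ext}, hence projective. If $F_iK=0$, then
$F_k(K\circ N)\simeq K\circ F_kN$ for all $k$. Thus
$K\circ P(\nu)\simeq F_{\nu_n}\cdots F_{\nu_1}K$, which is projective if $K$ is.
\end{proof}

\subsection{Null modules}

\begin{df}
A word is \emph{sorted} if all its letters $i$ come after all its other letters.
A module $X$, not necessarily finitely generated, is \emph{null} if $e(\nu)X=0$
for every sorted $\nu$. An object $N\in\A$ is \emph{torsion-free} if it has no
non-zero null submodule. It is \emph{saturated} if moreover $\EXT^1(X,N)=0$ for
every null $X\in\A$.
\end{df}

\begin{prop}\label{prop:sat}
Each $F_k$ preserves torsion-free objects and saturated objects. Consequently,
the projective objects of $\A$ are saturated.
\end{prop}

\begin{proof}
Let $N\in\A$ be torsion-free of weight $-\beta$, and let $X\in\A$ be null.
Lemma~\ref{lem:ext} and \eqref{eq:F} give
\begin{equation}\label{eq:biadj}
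\EXT^n(X,F_iN)\simeq\EXT^{n+1}(X,R_i\circ N)\simeq\EXT^n(E_i^*X,N).
\end{equation}
Since $E_i^*X$ is a null object of $\A$, this settles the case $k=i$.

For $k=j$, put $B=R(\beta)$ and $Y=E_jX$. By \eqref{eq:frob},
\[
\EXT^n(X,F_jN)\simeq\EXT^n_{B[z]}(Y,N[z]).
\]
As a $B$-module $Y$ is null, so this vanishes for $n=0$. Now let $N$ be
saturated, and let $Y'\subset Y$ be the $B[z]$-submodule generated by $E_iY$. We
show that $\EXT^1_{B[z]}(-,N[z])$ vanishes on $Y'$ and on $Y/Y'$.

By \eqref{eq:integral}, the space $E_iY\subset X$ is killed by $Q_{i,j}(x_2,x_1)$,
which is monic in $z=x_1$ up to a scalar. So $Y'$ is finitely generated over $B$,
and Lemma~\ref{lem:poly} gives $\EXT^1_{B[z]}(Y',N[z])\simeq\HOM_B(Y',N)=0$.

Every finitely generated $B$-submodule of $Y/Y'$ is a null object of $\A$. Hence
an extension of $Y/Y'$ by $N[z]$ has a unique $B$-linear section over each such
submodule, and these glue to a $B$-linear section $\sigma$. The map
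$z\sigma-\sigma z\colon Y/Y'\to N[z]$ has a null image, so it is zero and the
extension splits.

The last assertion follows because $\one$ is saturated.
\end{proof}

\begin{cor}\label{cor:tf}
If $P\in\A$ is projective and $N\in\A$ is torsion-free, then $P\circ N$ is
torsion-free.
\end{cor}

\begin{proof}
We first treat $P=R_j$. For a null $X\in\A$, a morphism $X\to R_j\circ N$
corresponds by \eqref{eq:frob} to a morphism $E_j^*X\to N[z]$. Let $\nu$ be
sorted. Moving the last letter of $(\nu,j)$ to the left of the letters $i$
produces a sorted word. Moving it back, we see that
$\prod_{\nu_r=i}Q_{i,j}(x_r,z)$ kills $e(\nu)E_j^*X$. This product acts
injectively on $e(\nu)N[z]$. So the image of $E_j^*X\to N[z]$ is null, hence zero.

The case $P=P(\nu)$ follows by induction on the length of $\nu$, for all $N$ at
once. Indeed $F_jP\circ N=P\circ(R_j\circ N)$, and $F_iP\circ N$ embeds in
$F_i(P\circ N)$ by Proposition~\ref{prop:F}.
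\end{proof}

\section{Factorizations}\label{sec:fact}

\subsection{The category $\B$}
In this section, $\gamma$ and $\gamma'$ are sums of simple roots other than
$\al_i$, and $\deg y=2\sd$. Let $p_j(y,z)$ be the scalar multiple of
$Q_{i,j}(y,z)$ which is monic in $y$, and set
\[
p_\gamma(y)=\sum_{\nu\in I^\gamma}\prod_rp_{\nu_r}(y,x_r)\,e(\nu).
\]
This polynomial is monic of degree $-\ang{h_i,\gamma}$ in $y$, and its
coefficients are central in $R(\gamma)$.

\begin{df}
Let $a+b=-\ang{h_i,\gamma}$. A \emph{factorization of type $(a,b)$} is a triple
$(X,f,g)$, where $X$ is an $R(\gamma)$-module and $f,g\in\END(X)[y]$ are
homogeneous monic polynomials of degrees $a,b$ in $y$, all of whose coefficients
commute, such that $fg=p_\gamma$. If $a<0$ or $b<0$, this means $X=0$. Morphisms
are the $R(\gamma)$-linear maps which commute with $f$ and $g$. We denote by $\B$
the direct sum of these categories over all $\gamma,a,b$.
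\end{df}

Each of $f,g$ determines the other by division, so a map commuting with one of
them commutes with both. The category $\B$ is monoidal, with
\[
(X,f,g)\circ(X',f',g')=(X\circ X',ff',gg'),
\]
and it has the involution $\psi_*(X,f,g)=(\psi_*X,g,f)$. We define endofunctors
$\Theta_k$ of $\B$ by
\[
\Theta_j=-\circ(R_j,1,p_j),\qquad
\Theta_i(X,f,g)=\Bigl(X[t]/g(t),\ (y-t)f,\ \frac{g}{y-t}\Bigr).
\]
There are natural epimorphisms
$\pi_k\colon\Theta_k(X\circ X')\epito X\circ\Theta_kX'$. For $k=j$ this is the
associativity isomorphism, and for $k=i$ it is the projection
\[
(X\circ X')[t]/g(t)g'(t)\epito(X\circ X')[t]/g'(t).
\]

\subsection{The functors $\V$ and $\V^*$}
Let $a+b=-\ang{h_i,\gamma}$, so that $s_i(\gamma+a\al_i)=\gamma+b\al_i$. For an
$R(\gamma+a\al_i)$-module $M$ and an $R(\gamma+b\al_i)$-module $N$, set
\[
\V M=q_i^{-a(a-1)/2}\;\overline{e(\gamma,a\al_i)M},\qquad
\V^*N=q_i^{-b(b-1)/2}\;\overline{e(b\al_i,\gamma)N},
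\]
where the bar refers to the nil Hecke factor. We call $(a,b)$ the type of $\V M$
and of $\V^*N$. They are $R(\gamma)$-modules, possibly not finitely generated. We
denote the action of $\chi(y)$ by $f$ on $\V M$, and by $g$ on $\V^*N$. Both
functors are exact, $\V^*$ is the mirror image of $\V$, and $\V M=0$ if and only
if $M$ is null.

\begin{lem}\label{lem:mu}
Let $M,M'$ be $R$-modules. There is a natural associative isomorphism
$\mu\colon\V M\circ\V M'\isoto\V(M\circ M')$, under which $ff'$ corresponds to
the polynomial $f$ of $\V(M\circ M')$. If the factors have types $(a,b)$ and
$(a',b')$, then $\deg\mu=\sd ab'$. The same holds for $\V^*$ and $g$, with the
same degree.
\end{lem}

\begin{proof}
The Mackey filtration of $e(\gamma+\gamma',(a+a')\al_i)(M\circ M')$ has a single
term. Thus this module is induced from
$e(\gamma,a\al_i)M\otimes e(\gamma',a'\al_i)M'$ through
$u\otimes v\mapsto\tau_w(u\boxtimes v)$, where $w$ moves the block $i^a$ across
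the block $\gamma'$. A module induced from a module $Y$ over
$R(a\al_i)\otimes R(a'\al_i)$ is $\bigoplus_x\tau_xY$, with $x$ running over the
shortest coset representatives, and its bar quotient is
$Y/\sum_{r\ne a}\tau_rY$. Hence
\[
\mu(\overline u\boxtimes\overline v)=\overline{\tau_w(u\boxtimes v)}
\]
defines an isomorphism, and $\chi$ is multiplicative under it.

For three factors, both composites are given by reduced words for the
permutation which moves all the letters $i$ to the end. No three strands cross
pairwise, so the two words differ by commutations only. This proves
associativity. The degree of $\tau_w$ is $\sd a(a'+b')$, and the shifts
contribute $-\sd aa'$. The mirror image exchanges the two factors as well as $a$
and $b$, which leaves $ab'$ unchanged.
\end{proof}

\begin{prop}\label{prop:ff}
For $M\in\A$, the polynomial $f$ divides $p_\gamma$ on $\V M$. The resulting
functor $\V\colon\A\to\B$ is fully faithful on projective objects, and so is its
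mirror image $\V^*\colon\A^*\to\B$.
\end{prop}

\begin{proof}
Put $e=e(\gamma,a\al_i)$. For the first assertion we may assume $a\ge1$. Let
$\rho(y)=\sum_{l<a}\rho_ly^l$ be the remainder of $p_\gamma$ modulo $f$, and let
$x$ be the variable of the first letter $i$. Both $f(x)$ and $p_\gamma(x)$ kill
$eM$, the latter by \eqref{eq:integral}. Hence $\rho(x)$ kills
$eM=\Pol_a\otimes_{\Sym_a}(eM)_0$. The $\rho_l$ preserve $(eM)_0$, and
$1,x,\dots,x^{a-1}$ are part of a basis of $\Pol_a$. So every $\rho_l$ acts by
zero.

The basis theorem gives $eR(\gamma+a\al_i)e=R(\gamma)\otimes R(a\al_i)$. With
$A=A(\gamma+a\al_i)$, \S\ref{ss:nil} therefore gives
\[
\HOM_\B(\V M,\V P)\simeq\HOM_{eAe}(eM,eP)\simeq\HOM_A(Ae\otimes_{eAe}eM,P).
\]
The kernel and the cokernel of $Ae\otimes_{eAe}eM\to M$ are null objects of $\A$.
If $P$ is projective, then it is saturated by Proposition~\ref{prop:sat}, so the
last space is $\HOM_A(M,P)$.
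\end{proof}

\subsection{Moving a root}
We now realize the functors $\Theta_k$ in $\A$ and in $\A^*$.

\begin{prop}\label{prop:VF}
There are natural isomorphisms $\Theta_k\V\isoto\V F_k$ on $\A$. Together with
$\mu$, they identify $\V\pi_k$ with $\pi_k$. For $k=i$, the isomorphism commutes
with $t$ and has degree $-\sd a$ on type $(a,b)$.
\end{prop}

\begin{proof}
For $k=j$, take $\mu$. For $k=i$, let $\V M=(X,f,g)$ have type $(a,b)$. Since
$\V R_i=\bk[t]$ has type $(1,-1)$, applying $\V$ and $\mu$ to \eqref{eq:F} gives
an exact sequence
\[
0\to X[t]\to X[t]\to\V F_iM\to0 .
\]
The surjection has degree $-\sd a$, and the injection has degree
$\sd b+\sd(b-a)+\sd a=2\sd b$, which is the degree of $g(t)$. On $\V F_iM$ the
polynomial $(y-t)f$ divides $p_\gamma=fg$, by Proposition~\ref{prop:ff}.
Cancelling the monic factor $f$, we find that $g(t)$ acts by zero. Thus
$X[t]/g(t)$ surjects onto $\V F_iM$, and this map is bijective by comparison of
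graded dimensions.

In both cases the isomorphism is induced by
$\mu\colon\V M\circ\V R_k\to\V(M\circ R_k)$. So the assertion on $\pi_k$ follows
from the associativity of $\mu$.
\end{proof}

Let $c=-\ang{h_i,\al_j}$. The only word in an object of $\A^*$ of weight
$-b\al_i-\al_j$ is $(i^b,j)$. Hence $\V^*$ is fully faithful on these objects,
and they vanish if $b>c$. By the mirror image of Proposition~\ref{prop:VF}, the
factorization $\V^*((F_i^*)^cR_j)$ has type $(0,c)$ and is free of rank $c!$ over
$\bk[z]$. Therefore a shift of the projective object $(F_i^*)^cR_j$ has a direct
summand $\hK_j$ such that
\begin{equation}\label{eq:K}
\V^*\hK_j=(R_j,1,p_j),\qquad F_i^*\hK_j=0 .
\end{equation}
Explicitly, $\hK_j=q_i^{-c(c-1)/2}\,\Pol_c\otimes_{\Sym_c}\bk[z]$, where
$\chi(y)$ acts on $\bk[z]$ by $p_j(y,z)$, $x_{c+1}=z$ and $\tau_c=0$. Its quotient
$K_j=\hK_j/z\hK_j$ is the self-dual simple module with the single word $(i^c,j)$.

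Define exact endofunctors $G_k$ of $\A^*$ by
\[
G_jN=N\circ\hK_j,\qquad G_iN=q_i^{-\ang{h_i,\wt N}-1}E_iN .
\]
Again there are epimorphisms $\pi_k\colon G_k(N\circ N')\epito N\circ G_kN'$, given
by associativity for $k=j$ and by the map $\pi$ of \eqref{eq:mackey} for $k=i$.

\begin{prop}\label{prop:VG}
The functors $G_k$ preserve the projective objects of $\A^*$. There are natural
isomorphisms $\Theta_k\V^*\isoto\V^*G_k$, of the same degrees as those of
Proposition~{\rm\ref{prop:VF}} and commuting with $t$ if $k=i$. Together with
$\mu$, they identify $\V^*\pi_k$ with $\pi_k$.
\end{prop}

\begin{proof}
The first assertion follows from \eqref{eq:K} and the mirror image of
Corollary~\ref{cor:proj}. For $k=j$, the isomorphism is $\mu$ and the rest is
Lemma~\ref{lem:mu}.

Let $k=i$ and let $\V^*N$ have type $(a,b)$, so that $G_iN=q_i^{b-a-1}E_iN$. If
$b=0$, both sides vanish. Otherwise the isomorphism is \eqref{eq:kappa} for
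$Y=e(b\al_i,\gamma)N$. Taking the shifts into account, its degree is
$\sd\bigl(-2(b-1)+(b-1)+(b-a-1)\bigr)=-\sd a$.

It remains to compare two maps
$\Theta_i(\V^*N\circ\V^*N')\to\V^*(N\circ E_iN')$. We may assume $b'\ge1$. Both are
$R(\gamma+\gamma')[t]$-linear, so it suffices to evaluate them on
$\overline u\boxtimes\overline v$. They give the classes of
\[
\pi\bigl(\tau_1\cdots\tau_{b+b'-1}\,\tau_w(u\boxtimes v)\bigr)
\quad\text{and}\quad
\pi\bigl(\tau_{w'}\,\tau_1\cdots\tau_{m+b'-1}(u\boxtimes v)\bigr).
\]
Here $m$ is the height of $N$, and $w$ (resp.\ $w'$) moves a block of $b'$ (resp.\
$b'-1$) letters $i$ to the left across the block $\gamma$. The two products are
reduced words for one permutation: the last letter $i$ of $v$ goes to the front,
and its other letters $i$ cross $\gamma$. Any three strands which cross pairwise
have colours $(j,i,i)$, and for these colours the braid relation has no
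correction term. Hence the two elements are equal.
\end{proof}

\section{Reflection functors}\label{sec:refl}

\subsection{The monoidal equivalence}

\begin{thm}\label{thm:main}
There is an equivalence of graded $\bk$-linear monoidal categories
$\Si\colon\A\isoto\A^*$, acting on weights by $s_i$, with natural isomorphisms of
degree zero
\[
\V^*\Si\simeq\V,\qquad \Si F_k\simeq G_k\Si\quad(k\in I).
\]
For $k=i$ the latter commutes with $t$. In particular, $\Si R_j\simeq\hK_j$ and
$\Si L(j)\simeq K_j$.
\end{thm}

\begin{proof}
(i) \emph{The equivalence.} Let $\mathscr P$ and $\mathscr P^*$ be the essential
images in $\B$ of the projective objects of $\A$ and of $\A^*$. By
Proposition~\ref{prop:ff}, they are closed under direct summands.
Propositions~\ref{prop:VF} and~\ref{prop:VG} give
\[
\V P(\nu)\simeq\Theta_{\nu_n}\cdots\Theta_{\nu_1}\one
\simeq\V^*(G_{\nu_n}\cdots G_{\nu_1}\one)\in\mathscr P^*.
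\]
So $\mathscr P\subset\mathscr P^*$. The involution $\psi_*$ of $\B$ exchanges
$\mathscr P$ and $\mathscr P^*$, whence $\mathscr P=\mathscr P^*$. By
Proposition~\ref{prop:ff}, we obtain an equivalence $\Si$ between the categories
of projective objects, with $\V^*\Si\simeq\V$. For the same reason, on projective
objects the degree zero isomorphism
\[
\V^*\Si F_k\simeq\V F_k\simeq\Theta_k\V\simeq\Theta_k\V^*\Si\simeq\V^*G_k\Si
\]
comes from an isomorphism $\Si F_k\simeq G_k\Si$. Using projective presentations,
we extend $\Si$ to an equivalence $\A\to\A^*$. The isomorphisms and their
compatibility extend as well, since all the functors are right exact.

\smallskip\noindent
(ii) \emph{The monoidal constraint.} By Lemma~\ref{lem:mu}, the composite
\[
\theta_{M,N}\colon\V^*(\Si M\circ\Si N)\simeq\V M\circ\V N\simeq\V^*\Si(M\circ N)
\]
is natural, associative and of degree zero. We claim that, for projective $M$
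and $N$, it is $\V^*J_{M,N}$ for a unique isomorphism
$J_{M,N}\colon\Si M\circ\Si N\isoto\Si(M\circ N)$.

Call an object of $\A^*$ torsion-free if $\V^*$ kills none of its non-zero
subobjects. A morphism into such an object is determined by its image under
$\V^*$. By Corollary~\ref{cor:tf} and its mirror image, $\Si(M\circ N)$ and
$\Si M\circ\Si N$ are torsion-free. Thus $J_{M,N}$ is unique and natural wherever
it exists, and its existence passes to sums, shifts and summands. It exists for
$N=\one$, so it suffices to pass from $N$ to $F_kN$.

Using $J_{M,N}$, we identify
\[
Z:=G_k(\Si M\circ\Si N)\simeq G_k\Si(M\circ N)\simeq\Si F_k(M\circ N).
\]
The maps $\pi_k$ of $\A^*$ and of $\A$ give epimorphisms
\[
\pi'\colon Z\epito\Si M\circ\Si F_kN,\qquad \pi''\colon Z\epito\Si(M\circ F_kN).
\]
By Propositions~\ref{prop:VG} and~\ref{prop:VF}, the functor $\V^*$ turns both
into $\pi_k\colon\Theta_k(\V M\circ\V N)\to\V M\circ\Theta_k\V N$. That is,
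$\V^*\pi''=\theta_{M,F_kN}\,\V^*\pi'$. Hence $\V^*$ kills $\pi''(\Ker\pi')$ and
$\pi'(\Ker\pi'')$. Both targets are torsion-free, so $\Ker\pi'=\Ker\pi''$. The
induced isomorphism of the targets is $J_{M,F_kN}$, which proves the claim.

By right exactness, $J$ extends to a natural isomorphism on $\A\times\A$ with
$\V^*J=\theta$, and the coherence conditions need only be checked on projective
objects. For projective $L,M,N$, the object $\Si(L\circ M\circ N)$ is torsion-free
by Corollary~\ref{cor:tf}. So the associativity of $J$ follows from that of
$\theta$. The unit conditions follow in the same way.
\end{proof}

Since $\Si$ preserves length, it restricts to an equivalence between the
subcategories of finite-dimensional modules.

\subsection{Braid symmetry and Saito reflection}
Let $e_k,f_k,t_k^{\pm1}$ be the usual generators of $U_q(\mathfrak g)$. Equip
$U^-=U_q^-(\mathfrak g)$ with the standard non-degenerate symmetric form, for
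which $(f_k,f_k)=(1-q_k^2)^{-1}$. By \cite{KL09,KL11}, every $R$-module $M$ has a
character $[M]\in U^-$, determined by
\[
([M],f_{\nu_1}\cdots f_{\nu_n})=\dim_qe(\nu)M .
\]
We have $[R_k]=f_k$ and $[M\circ N]=[M][N]$, and the characters of the simple
modules, taken up to shift, are linearly independent.

Let $\partial$ and $\partial^*$ be the adjoints of left and right multiplication
by $f_i$, and let ${}_iU$ and $U_i$ be their kernels. Thus the objects of $\A$ and
$\A^*$ have characters in ${}_iU$ and $U_i$, and $[E_iN]=\partial[N]$ for
$N\in\A^*$. Let $T_i$ be Lusztig's symmetry $T'_{i,-1}$. We use the following facts
from \cite[3.1.6, 5.2.2, Chapters 37 and 38]{Lu93}.
\begin{enumerate}[(T1)]
\item $U^-={}_iU\oplus f_iU^-=U_i\oplus U^-f_i$, and
$[e_i,x]=q_i\bigl(t_i^{-1}\partial x-(\partial^*x)t_i\bigr)$ for $x\in U^-$.
\item $T_i$ is an algebra automorphism of $U_q(\mathfrak g)$ which maps ${}_iU$
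isometrically onto $U_i$. We have $T_if_i=-e_it_i$, and
$T_if_j\equiv f_i^{(c)}f_j$ modulo $U^-f_i$, where $c=-\ang{h_i,\al_j}$.
\item $T_i$ acts on integrable modules, with $T_i(xu)=T_i(x)T_i(u)$. If $e_iu=0$
and $\ang{h_i,\wt u}=n$, then $T_iu=f_i^{(n)}u$.
\end{enumerate}

\begin{prop}\label{prop:T}
We have $[\Si M]=T_i[M]$ for every $M\in\A$.
\end{prop}

\begin{proof}
We show that the formula passes from $M$ to $F_kM$. For $k=j$, we need
$[\hK_j]=T_if_j$. Both sides lie in $U_i$, so they are determined by their pairing
with $f_i^{(c)}f_j$. This pairing is $(1-q_j^2)^{-1}$ for $[\hK_j]$, by its explicit
description, and it is $(T_if_j,T_if_j)=(f_j,f_j)$ for $T_if_j$. For $k=i$, put
$x=[M]$ and $n=\ang{h_i,\wt M}$. By \eqref{eq:F}, (T2) and (T1),
\[
T_i[F_iM]=T_i(xf_i-q_i^nf_ix)=[e_i,T_ix]\,t_i=q_i^{n-1}\partial T_ix=[G_i\Si M].
\]

Thus the formula holds for the $P(\nu)$. Their characters span ${}_iU$, because
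$[P(\nu)]\equiv f_{\nu_1}\cdots f_{\nu_n}$ modulo $f_iU^-$ by \eqref{eq:F}. Finally,
$[M]\mapsto[\Si M]$ extends to a well-defined linear map over $\mathbb Q((q))$,
since $\Si$ preserves graded composition multiplicities and the simple characters
are independent. This map is therefore $T_i$.
\end{proof}

Let $\La$ be a dominant integral weight, and let $\la=w\La$ and $\la'=v\La$ with
$v\le w$ in the Bruhat order. Let $u_\la,u_{\la'}$ be the extremal vectors of the
simple module of highest weight $\La$. Define $D(\la,\la')\in U^-_{\la-\la'}$ by
\begin{equation}\label{eq:minor}
xu_{\la'}=(D(\la,\la'),x)\,u_\la\qquad(x\in U^-_{\la-\la'}).
\end{equation}
The \emph{determinantial module} $\dM(\la,\la')$ is the simple module with this
character \cite{KKOP18,KKOP21}.

For a simple module $M$, let $\tE_iM$ and $\tF_iM$ be the heads of $E_iM$ and
$L(i)\circ M$. Up to shifts, these are mutually inverse partial operations on
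simple modules, and every simple quotient of $R_i^{\circ n}\circ M$ is $\tF_i^nM$
\cite{KL09,LV11}. Let $\tE_i^*$ be the mirror image of $\tE_i$, and let
$\varepsilon=\varepsilon_i^*(M)$ be maximal with $(E_i^*)^\varepsilon M\ne0$. The
\emph{Saito reflection} \cite{Sa94} of a simple $M\in\A$ is
\[
\sigma_i(M)=\tF_i^{\,\varepsilon+\ang{h_i,\wt M}}(\tE_i^*)^{\varepsilon}M .
\]

\begin{prop}\label{prop:saito}\hfill
\begin{enumerate}[\rm(i)]
\item If $v\le w$, $s_iv>v$ and $s_iw>w$, then $\dM(w\La,v\La)\in\A$ and
\[
\Si\dM(w\La,v\La)\simeq\dM(s_iw\La,s_iv\La).
\]
\item If $M\in\A$ is simple, then $\Si M\simeq\sigma_i(M)$ up to a shift.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Put $D=D(\la,\la')$ and $D'=D(s_i\la,s_i\la')$. Since $\la+\al_i$ is not a
weight and $f_iu_{s_i\la'}=0$, we have $D\in{}_iU$ and $D'\in U_i$. For $x\in{}_iU$,
applying $T_i$ to \eqref{eq:minor} gives $(D',T_ix)=(D,x)=(T_iD,T_ix)$. The form is
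non-degenerate on $U_i$ by (T1), so $D'=T_iD$. Now apply Proposition~\ref{prop:T}.

(ii) We use induction on $\varepsilon$. Let $\varepsilon=0$, and put $x=[M]$ and
$n=\ang{h_i,\wt M}$. Then $[e_i,x]=0$ by (T1). Choose $\La$ with $\ang{h_i,\La}=0$
and all $\ang{h_j,\La}$ so large that, in the weights concerned, the annihilator
of $u_\La$ in $U^-$ is $U^-f_i$. The vector $xu_\La$ is non-zero and killed by $e_i$.
Hence $n\ge0$, and (T3) gives $T_ix\equiv f_i^{(n)}x$ modulo $U^-f_i$. The mirror
image of \eqref{eq:F} gives $[(F_i^*)^nM]\equiv f_i^nx$. By (T1), the character of
$(F_i^*)^nM$ is therefore a non-zero multiple of $T_ix=[\Si M]$. So $\Si M$ is a
quotient of $(F_i^*)^nM$, hence of $R_i^{\circ n}\circ M$, and
$\Si M\simeq\tF_i^nM$.

If $\varepsilon>0$, then $M$ is a quotient of $F_iM'$, where $M'=\tE_i^*M\in\A$.
Hence $\Si M$ is a quotient of $E_i\Si M'$, and
$\Si M\simeq\tE_i\sigma_i(M')\simeq\sigma_i(M)$.
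\end{proof}

\section{Reflection functors for localizations}\label{sec:loc}

In this section the Cartan datum is of finite type, and $i$ is not an isolated
vertex. The latter condition means that $s_iw_0$ involves every simple
reflection, as is assumed in \cite{KKOP24}; in particular $s_i\le s_iw_0$.

\subsection{Localizations}
The category $\Cc=\Cc_{s_iw_0}$ consists of the finite-dimensional modules $M$
such that $s_i\beta$ is a sum of simple roots whenever $e(\beta,\beta')M\ne0$.
These are exactly the finite-dimensional objects of $\A$. Indeed, the condition
excludes $\beta=\al_i$. Conversely, if $M\in\A$, then the $R(\beta)$-module
$e(\beta,\beta')M$ lies in $\A$, and $\Si$ sends it to a module of weight
$-s_i\beta$. The mirror image $\Cc^*=\Cc^*_{s_iw_0}$ consists of the
finite-dimensional objects of $\A^*$.

For dominant $\La$, set $\dC_\La=\dM(s_iw_0\La,\La)$ and
$\dC^*_\La=\dM(w_0\La,s_i\La)$. These two families are mirror images of each other
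\cite[Lemma 2.23]{KKOP22}. We recall the following from
\cite[Sections 2, 4 and 5]{KKOP21} and, for rigidity, from \cite{KKOP22}.
\begin{enumerate}[(L1)]
\item The $\dC_\La$ are central in $\Cc$. The localization $\Phi\colon\Cc\to\tC$ is
universal among graded monoidal functors which make them invertible.
\item $\tC$ is an abelian rigid monoidal category, and $\Phi$ is faithful. Objects
of $\tC$ have finite length, and $\END(S)=\bk$ for every simple $S\in\tC$.
\item $\Phi$ extends to an exact monoidal functor $\Qt$ on all finite-dimensional
$R$-modules. It sends a simple module to a simple object or to zero, and
$\Qt(\dC_\La\circ X)\simeq\Qt(X\circ\dC_\La)$ naturally in $X$.
\end{enumerate}
Let $\tC^*$ and $\Qt^*$ be the mirror images. Let $\D$ be the right duality of
$\tC^*$, so that $\HOM(Y,\D X)\simeq\HOM(X\circ Y,\one)$.

\subsection{The localized equivalence}
Let $L_m=R_i/t^mR_i$, and let $L_m^\star$ be its $\bk$-linear dual, which is
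isomorphic to a shift of $L_m$. In \cite{KKOP24}, the reflection functor is
required to send $R_k$ to $\hK_k$ for every $k\in I$. Here $\hK_j$ is the module
in \eqref{eq:K}, and $\hK_i$ is the projective system
$\{\D\Qt^*L_m^\star\}_{m\ge1}$ with its action of $t$.

\begin{thm}\label{thm:loc}\hfill
\begin{enumerate}[\rm(i)]
\item The equivalence $\Si\colon\Cc_{s_iw_0}\isoto\Cc^*_{s_iw_0}$ extends to an
equivalence of graded monoidal categories
$\tS\colon\tC_{s_iw_0}\isoto\tC^*_{s_iw_0}$.
\item Up to one shift, there are isomorphisms
$\tS\Qt L_m\simeq\D\Qt^*L_m^\star$ $(m\ge1)$ compatible with $t$ and with the
transition maps. In particular, $\tS\Qt L(i)\simeq\D\Qt^*L(i)$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Proposition~\ref{prop:saito}\,(i) gives $\Si\dC_\La\simeq\dC^*_\La$. By (L1),
both $\Si$ and its quasi-inverse extend to the localizations, and the extensions
are quasi-inverse.

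(ii) Put $U_m=\tS\Qt L_m$ and $W_m=\D\Qt^*L_m^\star$. Choose $\La$ with
$\ang{h_i,w_0\La}=-1$. By \eqref{eq:minor}, $E_i\dC^*_\La$ is the simple module
$\dM(s_iw_0\La,s_i\La)$, so $t$ acts on it by zero. Let $C=\dC_\La^{\circ m}$ and
$N=\Si C\simeq(\dC_\La^*)^{\circ m}$. Then $t^mE_iN=0$ by \eqref{eq:mackey}. On the
other hand $E_i^mN\ne0$, so $t^{m-1}E_iN\ne0$ by \S\ref{ss:nil}.

Since $\Si F_iC\simeq E_iN$, the element $t^m$ kills $F_iC$, and $F_iC$ is a
quotient of $C\circ L_m$. Applying $\tS\Qt$ and (L3), we get an epimorphism
$U_m\circ N\simeq N\circ U_m\epito E_iN$ which commutes with $t$. The action of
$R$ on $N$ gives a morphism $L_m\circ E_iN\to N$. In the composite
\[
\Qt^*L_m\circ U_m\circ N\epito\Qt^*L_m\circ E_iN\to N
\]
we may cancel the invertible object $N$. The two actions of $t$, on $\Qt^*L_m$ and
on $U_m$, have the same composite with the resulting pairing. We thus obtain a
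morphism $\eta_m\colon U_m\to W_m$ which commutes with $t$. It satisfies
$\eta_mt^{m-1}\ne0$, because $t^{m-1}E_iN\ne0$ and $\Qt^*$ is faithful on $\Cc^*$.

By exactness, the kernel of $t$ on $U_m$ is $t^{m-1}U_m\simeq U_1$. This object is
non-zero, hence simple by (L3). A non-zero $t$-stable subobject of $U_m$ meets it,
and therefore contains it. It follows that $\eta_m$ is a monomorphism. As $U_m$
has length $m$ and $W_m$ has length at most $m$, it is an isomorphism.

Finally, $\eta_{m+1}$ induces an isomorphism $U_m\to W_m$ modulo $t^m$. The layers
$t^lU_m/t^{l+1}U_m$ are distinct shifts of $U_1$, and $\END(U_1)=\bk$. So a
homogeneous automorphism of $U_m$ which commutes with $t$ is a scalar, and the
$\eta_m$ can be rescaled successively to be compatible.
\end{proof}

\begin{rem}\label{rem:compare}
Let us compare $\tS$ with the functor defined in \cite[Section 10]{KKOP24}. The
latter comes from a right exact monoidal functor $\mathscr F$, with values in
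pro-objects of $\tC^*$, which sends $R_k$ to $\hK_k$. Outside type $A_2$, it sends
the intertwiner $R_k\circ R_{k'}\to R_{k'}\circ R_k$ to a free generator
$\rho_{k,k'}$ of the module of $R_k\otimes R_{k'}$-linear morphisms
$\hK_k\circ\hK_{k'}\to\hK_{k'}\circ\hK_k$.

By Theorems~\ref{thm:main} and~\ref{thm:loc}, the extension of $\tS\Qt$ to
pro-objects also sends $R_k$ to $\hK_k$, up to a shift for $k=i$. So it sends the
intertwiner to $c_{k,k'}\rho_{k,k'}$ for a homogeneous polynomial $c_{k,k'}$. Both
functors respect the formula for $\phi_1^2$, which gives $c_{k,k'}c_{k',k}=1$. Both
respect $\phi_1=\tau_1(x_1-x_2)+1$ in $R(2\al_k)$, which gives $c_{k,k}=1$.
Rescaling the generators $\tau_re(\nu)$ by such constants is an automorphism of
$R$. After twisting by it and by a shift linear in the weight, the two functors
agree on the modules $R(\beta)e(\nu)$ and on all morphisms between them. Hence
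they are isomorphic. The twist fixes each $\dC_\La$ up to a shift, so it induces an
autoequivalence of $\tC$. Thus the functor of \cite{KKOP24} is itself an
equivalence, and it restricts to an equivalence $\Cc\to\Cc^*$, as conjectured
there.

In type $A_2$ with $i=1$, the generators $\rho_{1,2}$ and $\rho_{2,1}$ are mutually
inverse, and the prescribed images are $Q_{1,2}\rho_{1,2}$ and $\rho_{2,1}$. We then
get $c_{1,2}c_{2,1}=Q_{1,2}$. The image of the intertwiner
$L(2)\circ L(1)\to L(1)\circ L(2)$ is a non-zero object of $\Cc$, so $c_{2,1}$ is a
non-zero constant, and the conclusion is the same.
\end{rem}

\section{An example}\label{sec:ex}

Take type $A_3$ with $i=2$ and $p_j(y,z)=y-z$, and ignore shifts. The algebra
$R(\al_1+\al_3)$ is Morita equivalent to $\bk[z_1,z_3]$. A factorization of type
$(1,1)$ has $f=y-t$ and $g=y-t'$, and it amounts to a module over
\[
H=\bk[z_1,z_3,t]/(t-z_1)(t-z_3),\qquad t'=z_1+z_3-t .
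\]
Let $P^*(\nu)$ be the largest quotient of $R(\beta)e(\nu)$ in $\A^*$. Then
\begin{gather*}
\V P(123)=H/(t-z_1)=H/(t'-z_3)=\V^*P^*(123),\\
\V P(321)=H/(t-z_3)=H/(t'-z_1)=\V^*P^*(321),\\
\V P(132)=H=\V^*P^*(213).
\end{gather*}
Taking heads, we see that $\mathscr S_2$ fixes the simple modules with words $123$
and $321$, and sends the one containing $132$ to the one containing $213$. This
agrees with the table in \cite[Section 11]{KKOP24}.

The modules $R_3\circ P(12)$ and $P(12)\circ R_3$ have different heads, but $\V$
sends both to $H/(t-z_1)$. So $\V$ is not fully faithful on products of projective
objects, which is why part (ii) of the proof of Theorem~\ref{thm:main} needs an
induction.

\end{document}
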